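\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\begin{document}
\title{\bf Eventual smoothness in Keller--Segel systems with logistic degradation in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} We consider the fully parabolic Keller--Segel system with source $\lambda u-\mu u^2$ under Neumann conditions in a smoothly bounded domain $\Omega\subset\mathbb R^N$. For every $N$ and every $\mu>0$, we show that every global weak solution becomes classical if $\lambda$ lies below a positive threshold. The waiting time is at most logarithmic in the $L^1$ norm of the data. This was known for $N=3,4$, in convex domains, and for solutions produced by a particular approximation. For limits of the usual regularizations, we obtain the same conclusion with any degradation $\mu u^\alpha$, $\alpha>1$, and more generally under an Osgood condition. The restriction on $\lambda$ cannot be dropped: in every ball of dimension $N\ge5$ and for every small $\mu$, we construct an unbounded stationary weak solution with $\lambda=O(\mu)$. We also determine the large time profiles of solutions for small growth rates in all dimensions.
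\end{quote}

\section{Introduction}

Many cells move towards higher concentrations of a chemical which they secrete themselves. The model of Keller and Segel \cite{KS} for this behaviour, supplemented by birth and death, reads
\begin{equation}\label{KS}
\left\{\begin{aligned}
&u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+f(u),&&x\in\Omega,\ t>0,\\
&v_t=\Delta v-v+u,&&x\in\Omega,\ t>0,\\
&\partial_\nu u=\partial_\nu v=0,&&x\in\partial\Omega,\ t>0,\\
&u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&&x\in\Omega.
\end{aligned}\right.
\end{equation}
Here $u$ is the cell density, $v$ is the signal concentration, $\chi>0$, and $\Omega\subset\mathbb R^N$ is a bounded domain with smooth boundary. If $f\equiv0$ and $\Omega$ is a ball of dimension $N\geq3$, solutions of any positive mass can blow up in finite time (\cite{W13}).

Aggregation is opposed by the logistic source
\begin{equation}\label{logistic}
f(u)=\lambda u-\mu u^2,\qquad \lambda\in\mathbb R,\quad \mu>0.
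\end{equation}
It leads to global bounded solutions if $N=2$ (\cite{OTYM}) or if $\mu$ is large (see \cite{W10b,J26}). For $N\ge3$ and small $\mu$, blow-up occurs in parabolic--elliptic variants (\cite{F21,LWZ}), and only weak solutions of \eqref{KS} are known to exist globally (\cite{L15}; see also \cite[Proposition 1.1]{TZK}). Lankeit \cite{L15} constructed them for data in $L^2(\Omega)\times W^{1,2}(\Omega)$ by adding a term $-\ep u^\theta$ and letting $\ep\searrow0$. He proved that these solutions are eventually classical if $N=3$, $\Omega$ is convex and $\lambda$ is small. Tang, Zheng and Ke \cite{TZK} recently obtained the same result in convex domains of dimension four, together with precise asymptotic profiles.

For $f(u)=\lambda u-\mu u^\alpha$, generalized solutions exist for all $\alpha>1$ (\cite{W23}; see also \cite{YF}). Their eventual smoothness for small $\lambda$ was shown in \cite{VW} for $N=3$ and $\alpha>\frac95$. According to the survey in \cite[Section 1]{TZK}, it is now known for $N=2$, $\alpha>1$ and for $N=3$, $\alpha>\frac53$. An extension to $N=3$, $\alpha\ge\frac32$ is anticipated in \cite[Remark 1.1]{TZK}.

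All these regularity results lie in the range $\alpha\geq\frac N2$, and all of them restrict $\lambda$. We therefore ask:

\medskip
\noindent\textbf{(Q1)} \emph{Does a small growth rate enforce eventual smoothness when $\alpha<\frac N2$, in particular for \eqref{logistic} with $N\geq5$? Does this hold in every domain and for every weak solution?}

\medskip
\noindent\textbf{(Q2)} \emph{Can the smallness condition on $\lambda$ be removed?}

\medskip
\noindent\textbf{Main results.} On the initial data we only assume that
\begin{equation}\label{data}
u_0,v_0\in L^1(\Omega),\qquad u_0,v_0\geq0,\qquad \io(u_0+v_0)\le m_0 .
\end{equation}
Our first theorem answers \textbf{(Q1)} for quadratic degradation.

\begin{theorem}\label{T1}
Let $N\geq1$, let $\Omega\subset\mathbb R^N$ be a bounded domain with smooth boundary, and let $\chi,\mu>0$. There are $\lambda_0>0$ and $C_0>0$, depending only on $\Omega,\chi,\mu$, with the following property. Suppose that $\lambda\le\lambda_0$ and that \eqref{data} holds, and put
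\begin{equation}\label{T0}
T_0:=C_0\ln(2+m_0).
\end{equation}
Then every global weak solution of \eqref{KS}--\eqref{logistic} in the sense of Definition \ref{weak} is, after a change on a null set, a classical solution in $\Ob\times[T_0,\infty)$. Moreover,
\begin{equation}\label{reg}
\|u\|_{C^{2+\beta,1+\frac\beta2}(\Ob\times[t,t+1])}+\|v\|_{C^{2+\beta,1+\frac\beta2}(\Ob\times[t,t+1])}\le C\qquad\text{for all }t\geq T_0,
\end{equation}
where $\beta\in(0,1)$ and $C>0$ do not depend on the solution or on its initial data.
\end{theorem}

\begin{remark}
Compared with \cite[Theorem 1.1]{L15} and \cite[Theorem 1.1]{TZK}, the dimension is arbitrary, $\Omega$ need not be convex, and the solution need not come from an approximation. The last point matters because weak solutions are not known to be unique.
\end{remark}

Far weaker degradation suffices. Let $h:[0,\infty)\to[0,\infty)$ be nondecreasing and positive on $(0,\infty)$, and suppose that
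\begin{equation}\label{osgood}
f(s)=\lambda s-sh(s)\ \text{ is locally Lipschitz on }[0,\infty),\qquad \int_1^\infty\frac{ds}{sh(s)}<\infty .
\end{equation}
For such sources, solutions are obtained from regularized problems
\begin{equation}\label{KSe}
\left\{\begin{aligned}
&u_{\ep t}=\Delta u_\ep-\chi\nabla\cdot(S_\ep(u_\ep)\nabla v_\ep)+F_\ep(u_\ep),&&x\in\Omega,\ t>0,\\
&v_{\ep t}=\Delta v_\ep-v_\ep+G_\ep(u_\ep),&&x\in\Omega,\ t>0,\\
&\partial_\nu u_\ep=\partial_\nu v_\ep=0,&&x\in\partial\Omega,\ t>0.
\end{aligned}\right.
\end{equation}
We allow any $S_\ep\in C^1([0,\infty))$ and $F_\ep,G_\ep\in C^0([0,\infty))$ such that
\begin{equation}\label{struct}
\begin{gathered}
0\le S_\ep(s)\le s,\qquad 0\le G_\ep(s)\le s,\qquad F_\ep(s)\le f(s)\qquad\text{for all }s\geq0,\\
S_\ep(s)\to s,\quad G_\ep(s)\to s,\quad F_\ep(s)\to f(s)\quad\text{locally uniformly on $[0,\infty)$ as }\ep\searrow0 .
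\end{gathered}
\end{equation}
This includes the extra absorption $-\ep u^\theta$ of \cite{L15,TZK}, the truncated flux of \cite{YF}, and the saturated production $\frac{u}{1+\ep u}$.

\begin{theorem}\label{T2}
Let $N,\Omega,\chi$ be as in Theorem \ref{T1}, and assume \eqref{osgood} and \eqref{struct}. There are $\lambda_0,C_0>0$, depending only on $\Omega,\chi,h$, such that the following holds for $\lambda\le\lambda_0$ and $T_0$ as in \eqref{T0}. Let $u_\ep,v_\ep\in C^0(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty))$ be nonnegative solutions of \eqref{KSe} whose initial values satisfy \eqref{data}. Then
\[
u_\ep+v_\ep\le2\qquad\text{in }\Ob\times[T_0,\infty).
\]
If $(u_\ep,v_\ep)\to(u,v)$ a.e.\ along a sequence $\ep\searrow0$, then $(u,v)$ agrees a.e.\ in $\Omega\times(T_0,\infty)$ with a classical solution of the boundary value problem in \eqref{KS} which satisfies \eqref{reg}.
\end{theorem}

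\begin{remark}
Theorem \ref{T2} applies in every dimension to $f(u)=\lambda u-\mu u^\alpha$ with any $\alpha>1$. It also applies to $f(u)=\lambda u-\mu u\ln^\gamma(1+u)$ with any $\gamma>1$.
\end{remark}

The answer to \textbf{(Q2)} is negative.

\begin{theorem}\label{T3}
Let $N\geq5$, $R>0$ and $\Omega=B_R(0)$. There are $\mu_*,K>0$ such that whenever $0<\mu\le\mu_*\chi$, one can find $\lambda\in(0,K\mu/\chi]$ for which \eqref{KS}--\eqref{logistic} has a time-independent global weak solution $(u,v)\in L^2(\Omega)\times W^{1,2}(\Omega)$ with
\[
C^{-1}|x|^{-2}\le u(x)\le C|x|^{-2}\qquad\text{in }\Omega\setminus\{0\}
\]
for some $C>0$. In particular, this solution is unbounded at all times.
\end{theorem}

\begin{remark}
(i) Fix $\chi$ and a ball of dimension $N\geq5$. For small $\mu$, the best threshold in Theorem \ref{T1} is at most $K\mu/\chi$, while our proof gives the lower bound $c\mu^{4N+1}$. We do not determine its exact order.

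(ii) The data in Theorem \ref{T3} belong to the class used in \cite{L15}, but they are unbounded. We leave open whether eventual smoothness can fail for bounded data, or for \eqref{logistic} with $N\in\{3,4\}$. We do not claim that the integral condition in \eqref{osgood} is necessary.
\end{remark}

Finally, we describe the large time behaviour. Let $\rho_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$, and let a bar denote the spatial mean.

\begin{theorem}\label{T4}
In the setting of Theorem \ref{T1}, for each $\kappa\in(0,\rho_1)$ there is $\lambda_\kappa\in(0,\lambda_0]$ with the following property. If $\lambda\le\lambda_\kappa$ and $u_0\not\equiv0$, then for every global weak solution there are $C>0$ and a positive solution $U$ of $U'=\lambda U-\mu U^2$ on $[T_0,\infty)$ such that
\[
\Big\|\frac{u(\cdot,t)}{U(t)}-1\Big\|_{L^\infty(\Omega)}+\Big\|\frac{v(\cdot,t)}{\bar v(t)}-1\Big\|_{W^{1,\infty}(\Omega)}\le Ce^{-\kappa t},
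\qquad
\Big|\frac{\bar v'(t)+\bar v(t)}{U(t)}-1\Big|\le Ce^{-2\kappa t}
\]
for all $t\geq T_0$.
\end{theorem}

\begin{remark}
We have $1/U=\mu t+c$ if $\lambda=0$, and $1/U=\frac\mu\lambda+ce^{-\lambda t}$ otherwise. Thus the three regimes found for $N=4$ in \cite[Theorems 1.2--1.4]{TZK} occur in every dimension. For $\lambda=0$, the rate $\rho_1/12$ obtained there for $u-U$ improves to any $\kappa<\rho_1$.
\end{remark}

\noindent\textbf{Mathematical challenges.} The arguments of \cite{L15,TZK} use the degradation to find a time at which $u$ is small in $L^2(\Omega)$, and then propagate this smallness. The scale-invariant space for $u$ is $L^{N/2}(\Omega)$, so this approach ends at $N=4$. Beyond that dimension, the known a priori estimates allow concentration on small scales. Moreover, $\nabla v$ depends on the whole past of $u$, so a peak of $u$ also affects the drift at places where $u$ is moderate.

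\medskip
\noindent\textbf{Main ideas and plan of the paper.} Section 2 contains the solution concept and some linear estimates. In Section 3 we show that small \emph{mass} alone implies boundedness after one unit of time. We run a De Giorgi iteration for
\[
z:=u+v,
\]
using convex functions of $z$ which are affine above the level $2$. The cross-diffusion then contributes only where both $u$ and $v$ are at most $2$. To estimate $\nabla v$ there, we split $u$ at a large height $M$. The signal produced by the lower part has a gradient of size $O(M)$. The signal produced by the upper part has a truncated Dirichlet energy bounded by $\iint_{\{u>M\}}u$, and the degradation makes this integral smaller than the preceding level energy by the factor $1/h(M)$. The Osgood condition says exactly that these factors are summable along a geometric sequence of heights.

De Giorgi's method was applied to a different chemotaxis system, with data in the scale-invariant space, by Perthame and Vasseur \cite{PV}. The truncated energy estimate is that of Boccardo and Gallou\"et \cite{BG}. To reach all weak solutions we use renormalization in the sense of DiPerna and Lions \cite{DL}, with the semigroup commutator argument of Ambrosio and Trevisan \cite{AT}.

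In Section 4 we prove Theorem \ref{T3} by perturbing singular radial steady states of the system with $f\equiv0$. Such states were constructed by Bonheure, Casteras and F\"oldes \cite{BCF}; we rederive what we need. Section 5 proves Theorem \ref{T4}. The use there of a logarithmic test function and of the equation for $1/\bar u$ follows \cite{TZK}.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $P_t=e^{t\Delta}$ for the Neumann heat semigroup, and $W^{2,2}_\nu=\{w\in W^{2,2}(\Omega):\partial_\nu w=0\}$. The constant $C$ may change from line to line.

\section{Preliminaries}

We use the solution concept of \cite[Definition 2.1]{TZK}, with data as in \eqref{data}.

\begin{defi}\label{weak}
A global weak solution of \eqref{KS}--\eqref{logistic} is a pair of nonnegative functions $u\in L^2_{\rm loc}([0,\infty);L^2(\Omega))$ and $v\in L^1_{\rm loc}([0,\infty);W^{1,1}(\Omega))$ such that $\nabla u$ and $u\nabla v$ are locally integrable on $\Ob\times[0,\infty)$, and
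\begin{align*}
-\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\big[(\chi u\nabla v-\nabla u)\cdot\nabla\varphi+f(u)\varphi\big],\\
-\int_0^\infty\!\!\io v\varphi_t-\io v_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\big[-\nabla v\cdot\nabla\varphi+(u-v)\varphi\big]
\end{align*}
for all $\varphi\in C_c^\infty(\Ob\times[0,\infty))$.
\end{defi}

Testing the second identity with Neumann eigenfunctions shows that
\[
v(t)=e^{-t}P_tv_0+\int_0^te^{s-t}P_{t-s}u(s)\,ds .
\]
Hence maximal regularity in $L^2$ gives
\begin{equation}\label{vreg}
v\in L^2_{\rm loc}((0,\infty);W^{2,2}_\nu)\cap W^{1,2}_{\rm loc}((0,\infty);L^2(\Omega)).
\end{equation}

The operators $P_t$ preserve positivity and are contractions on each $L^p(\Omega)$. For an integrable vector field $w$, we define $P_t\nabla\cdot w$ by $\io(P_t\nabla\cdot w)\varphi=-\io w\cdot\nabla P_t\varphi$.

\begin{lemma}\label{semi}
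Let $1\le p\le q\le\infty$. There is $C>0$ such that for all $t>0$,
\begin{align}
\|P_tw\|_\infty&\le C(1+t^{-\frac N2})\|w\|_1,\qquad \|P_t(w-\bar w)\|_\infty\le Ce^{-\rho_1t}\|w\|_\infty,\label{s1}\\
\|\nabla P_tw\|_q&\le C\big(1+t^{-\frac12-\frac N2(\frac1p-\frac1q)}\big)e^{-\rho_1t}\|w\|_p,\label{s2}\\
\|P_t\nabla\cdot w\|_\infty&\le C(1+t^{-\frac12})e^{-\rho_1t}\|w\|_\infty,\qquad \|\Delta P_tw\|_\infty\le Ct^{-1}\|w\|_\infty.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{s1} and \eqref{s2} see \cite[Lemma 1.3]{W10a}. The first estimate in \eqref{s3} is dual to \eqref{s2} with $p=q=1$. The second follows from $\Delta P_tw=P_{t/2}\nabla\cdot(\nabla P_{t/2}w)$.
\end{proof}

The next estimate involves only the $L^1$ norms of the data (cf.\ \cite{BG}).

\begin{lemma}\label{trunc}
Let $0\le y\in L^2((s,t);W^{2,2}_\nu)\cap W^{1,2}((s,t);L^2(\Omega))$ solve $y_t=\Delta y-y+g$ with $g\geq0$, and put $m=\io y(s)+\int_s^t\io g$. Then
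\[
\sup_{[s,t]}\io y\le m,\qquad \int_s^t\!\!\int_{\{y\le2\}}|\nabla y|^2\le 2m .
\]
\end{lemma}

\begin{proof}
Test the equation with $1$ and with $\min\{y,2\}$, and note that $\nabla y=0$ a.e.\ on $\{y=2\}$.
\end{proof}

We also need a commutator estimate. The proof adapts that of \cite{AT} to the Neumann problem in a possibly nonconvex domain.

\begin{lemma}\label{comm}
For $w\in L^2(\Omega)$, $v\in W^{2,2}_\nu$ and $\tau\in(0,1)$, let
\[
R_\tau(w,v):=\nabla\cdot\big((P_\tau w)\nabla v\big)-P_\tau\nabla\cdot(w\nabla v).
\]
Then $\|R_\tau(w,v)\|_1\le C(\Omega)\|w\|_2\|D^2v\|_2$, and $R_\tau(w,v)\to0$ in $L^1(\Omega)$ as $\tau\searrow0$.
\end{lemma}

\begin{proof}
First let $w$ be a finite linear combination of Neumann eigenfunctions. For $\varphi\in C^\infty(\Ob)$ and $s\in[0,\tau]$ put
\[
a=P_{\tau-s}w,\qquad \psi=P_s\varphi,\qquad H(s)=\io a\nabla v\cdot\nabla\psi .
\]
Then $\io R_\tau(w,v)\varphi=H(\tau)-H(0)$. For $s\in(0,\tau)$ the normal derivatives of $a$, $\psi$ and $v$ vanish, so the following integrations by parts produce no boundary terms:
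\begin{align*}
H'(s)&=-\io\Delta a\,\nabla v\cdot\nabla\psi-\io\Delta\psi\,\nabla v\cdot\nabla a-\io a\,\Delta v\,\Delta\psi\\
&=2\io(D^2v\nabla a)\cdot\nabla\psi+\io\nabla v\cdot\nabla(\nabla a\cdot\nabla\psi)-\io a\,\Delta v\,\Delta\psi\\
&=\io\big(2D^2v\nabla a-\Delta v\nabla a\big)\cdot\nabla\psi-\io(a-P_\tau w)\Delta v\,\Delta\psi-\frac{\rm d}{{\rm d}s}\io(P_\tau w)\,\Delta v\,\psi .
\end{align*}
The spectral theorem gives
\[
\|\nabla a\|_2\le(\tau-s)^{-\frac12}\|w\|_2,\qquad \|a-P_\tau w\|_2\le s^{\frac12}(\tau-s)^{-\frac12}\|w\|_2 .
\]
Lemma \ref{semi} gives $\|\nabla\psi\|_\infty\le Cs^{-1/2}\|\varphi\|_\infty$ and $\|\Delta\psi\|_\infty\le Cs^{-1}\|\varphi\|_\infty$. Since $\int_0^\tau s^{-1/2}(\tau-s)^{-1/2}ds=\pi$, we obtain
\[
|H(\tau)-H(0)|\le C\|w\|_2\|D^2v\|_2\|\varphi\|_\infty ,
\]
which is the asserted bound. For such $w$ we also have
\[
R_\tau(w,v)=\nabla\cdot\big((P_\tau w-w)\nabla v\big)+(I-P_\tau)\big[\nabla\cdot(w\nabla v)\big]\to0\qquad\text{in }L^2(\Omega).
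\]
For fixed $\tau$, the map $R_\tau(\cdot,v):L^2(\Omega)\to L^1(\Omega)$ is continuous. Thus the bound, and then the convergence, extend to all $w\in L^2(\Omega)$ by density.
\end{proof}

\section{Eventual smoothness in arbitrary dimension}

In this section we prove Theorems \ref{T1} and \ref{T2}. We assume \eqref{data}, \eqref{osgood} and $\lambda\le1$. Up to Corollary \ref{bounded}, the pair $(u,v)$ is of one of two types.
\begin{itemize}
\item[(W)] It is a global weak solution of \eqref{KS}--\eqref{logistic}. We then put $h(s)=\mu s$, $F=f(u)$ and $G=u$.
\item[(C)] It is a classical solution of \eqref{KSe} as in Theorem \ref{T2}. We then put $F=F_\ep(u)$ and $G=G_\ep(u)$.
\end{itemize}
In both cases \eqref{vreg} holds, $F\le\lambda u-uh(u)$ and $0\le G\le u$. We write $z=u+v$ and start with the mass.

\begin{lemma}\label{mass}
Let $a>0$, $\lambda\le\frac12h(a)$ and $\gamma=\frac12\min\{1,h(a)\}$. Then
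\[
\io z(\cdot,t)\le3m_0e^{-\gamma t}+4a|\Omega|\qquad\text{for a.e. }t>0.
\]
\end{lemma}

\begin{proof}
Spatially constant test functions show that $\io u$ and $\io v$ have absolutely continuous representatives with $(\io u)'=\io F$ and $(\io v)'\le-\io v+\io u$. Since $uh(u)\geq h(a)(u-a)$,
\[
\ddt\io u\le-\frac{h(a)}2\io u+ah(a)|\Omega| .
\]
Therefore $\io u\le e^{-\gamma t}\io u_0+2a|\Omega|$. It follows that $\io v\le e^{-t}\io v_0+2e^{-\gamma t}\io u_0+2a|\Omega|$.
\end{proof}

Weak solutions satisfy the first equation approximately after smoothing, with the drift unchanged.

\begin{lemma}\label{moll}
In case (W), the functions $u_\tau:=P_\tau u\geq0$, $\tau\in(0,1)$, belong to $W^{1,1}_{\rm loc}((0,\infty);L^2(\Omega))\cap L^2_{\rm loc}((0,\infty);W^{2,2}_\nu)$ and satisfy
\begin{equation}\label{utau}
\partial_tu_\tau=\Delta u_\tau-\chi\nabla\cdot(u_\tau\nabla v)+F_\tau ,
\end{equation}
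where $F_\tau\to F$ in $L^1_{\rm loc}(\Ob\times(0,\infty))$ as $\tau\searrow0$.
\end{lemma}

\begin{proof}
Test functions of the form $\zeta(t)P_\tau\varphi$ give
\[
\partial_tu_\tau=\Delta u_\tau-\chi P_\tau\nabla\cdot(u\nabla v)+P_\tau F,
\]
and the right side lies in $L^1_{\rm loc}((0,\infty);L^2(\Omega))$. This is \eqref{utau} with $F_\tau=P_\tau F+\chi R_\tau(u,v)$. By \eqref{vreg}, the product $\|u\|_2\|D^2v\|_2$ is locally integrable in time. The convergence thus follows from Lemma \ref{comm} and dominated convergence.
\end{proof}

We can now derive the basic level set inequality.

\begin{lemma}\label{level}
Let $1\le k<k+d\le2$, and put
\[
\Phi(\xi)=\int_0^\xi\min\Big\{\frac{(\sigma-k)_+}{d},1\Big\}\,d\sigma,\qquad w=\Phi'(z).
\]
Then $w\in L^2_{\rm loc}((0,\infty);W^{1,2}(\Omega))$, and for all $0<s<t$ outside a null set of times,
\begin{equation}\label{lev}
\begin{aligned}
&\io\Phi(z(t))+\frac d2\int_s^t\!\!\io|\nabla w|^2+\int_s^t\!\!\io uh(u)w\\
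&\qquad\le\io\Phi(z(s))+\frac{2\chi^2}{d}\int_s^t\!\!\int_{\{k\le z\le2\}}|\nabla v|^2+2\int_s^t\!\!\int_{\{z\geq k\}}u .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
In case (C) we have $z_t=\Delta z-\chi\nabla\cdot(S\nabla v)+F+G-v$, where $S=S_\ep(u)$ satisfies $0\le S\le z$. We test with $w$. Since $\nabla w=d^{-1}\mathbf 1_{\{k<z<k+d\}}\nabla z$, we get
\[
\ddt\io\Phi(z)+d\io|\nabla w|^2=\chi\io S\nabla v\cdot\nabla w+\io(F+G-v)w .
\]
As $S\le2$ on $\{k<z<k+d\}$, Young's inequality yields
\begin{equation}\label{lev2}
\ddt\io\Phi(z)+\frac d2\io|\nabla w|^2\le\frac{2\chi^2}{d}\int_{\{k\le z\le2\}}|\nabla v|^2+\io(F+G-v)w .
\end{equation}

In case (W), Lemma \ref{moll} permits the same computation for $z_\tau=u_\tau+v$, with $S=u_\tau$. So \eqref{lev2} holds with $z_\tau$, $w_\tau=\Phi'(z_\tau)$ and $F_\tau$ in place of $z$, $w$ and $F$. We integrate over $(s,t)$ and let $\tau\searrow0$ along a sequence for which $z_\tau\to z$ a.e. Then $z_\tau\to z$ in $L^2(\Omega)$ at almost every time, $w_\tau\to w$ boundedly a.e., and
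\[
\limsup\mathbf 1_{\{k\le z_\tau\le2\}}\le\mathbf 1_{\{k\le z\le2\}}\qquad\text{a.e.}
\]
Weak lower semicontinuity on the left, and Fatou's lemma and the convergence of $F_\tau$ on the right, give the integrated form of \eqref{lev2} for $z$.

In both cases, \eqref{lev} follows from $F+G-v\le2u-uh(u)$ and $0\le w\le\mathbf 1_{\{z\geq k\}}$.
\end{proof}

We now set up the iteration. Suppose that for some $t_0>0$ and $\eta\in(0,1]$,
\begin{equation}\label{small}
\io z(\cdot,t)\le\eta\qquad\text{for a.e. }t\in(t_0,t_0+2).
\end{equation}
Let $(d_j)_{j\geq0}$ be a nonincreasing sequence of positive numbers with $\sum_jd_j\le1$. Define
\[
k_0=1,\qquad k_{j+1}=k_j+d_j,\qquad t_{j+1}=t_j+d_j,\qquad Q_j=\Omega\times(t_j,t_0+2).
\]
Let $\Phi_j$ and $w_j$ be the functions of Lemma \ref{level} for $(k,d)=(k_j,d_j)$, and put
\[
E_j=\operatorname*{ess\,sup}_{t_j<t<t_0+2}\io\Phi_j(z)+\iint_{Q_j}\big(d_j|\nabla w_j|^2+uh(u)w_j\big),\qquad A_j=Q_j\cap\{z\geq k_{j+1}\}.
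\]

\begin{lemma}\label{step}
There is $C_\star=C_\star(\Omega,\chi)\geq1$ such that \eqref{small} implies
\begin{equation}\label{E0}
E_0\le\frac{C_\star\eta}{d_0},\qquad |A_j|\le C_\star\Big(\frac{E_j}{d_j}\Big)^{1+\frac2N}
\end{equation}
and
\begin{equation}\label{rec}
E_{j+1}\le\frac{C_\star}{d_{j+1}}\left\{M^2\Big(\frac{E_j}{d_j}\Big)^{1+\frac2N}+\frac{E_j}{h(M)}\right\}
\end{equation}
for all $j\geq0$ and all $M\geq\max\{2,d_j^{-N}\}$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $\Omega$ and $\chi$. By \eqref{vreg}, $\io v$ is continuous, so $\io v\le\eta$ on all of $[t_0,t_0+2]$. Lemma \ref{trunc} gives $\iint_{Q_0\cap\{v\le2\}}|\nabla v|^2\le6\eta$. Since $\Phi_0(z)\le z$, the bound for $E_0$ follows from \eqref{lev} as $s\searrow t_0$.

We have $w_j=1$ on $A_j$ and $d_jw_j^2\le2\Phi_j(z)$ everywhere. The Gagliardo--Nirenberg inequality therefore gives
\[
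|A_j|\le\iint_{Q_j}w_j^{2+\frac4N}\le C\Big(\operatorname*{ess\,sup}_{t_j<t<t_0+2}\io w_j^2\Big)^{\frac2N}\iint_{Q_j}\big(|\nabla w_j|^2+w_j^2\big)\le C\Big(\frac{E_j}{d_j}\Big)^{1+\frac2N}.
\]

We turn to \eqref{rec}. Since $M\geq2$, we have $w_j=1$ wherever $u>M$. As $h$ is nondecreasing,
\begin{equation}\label{tail}
m:=\iint_{Q_j\cap\{u>M\}}u\le\frac{E_j}{h(M)} .
\end{equation}
In $Q_j$ we write $v=v_1+v_2$ with the nonnegative functions
\begin{align*}
v_1(t)&=e^{t_j-t}P_{t-t_j}v(t_j)+\int_{t_j}^te^{s-t}P_{t-s}\big(G\mathbf 1_{\{u\le M\}}\big)(s)\,ds,\\
v_2(t)&=\int_{t_j}^te^{s-t}P_{t-s}\big(G\mathbf 1_{\{u>M\}}\big)(s)\,ds .
\end{align*}
Let $Q_j'=\Omega\times(t_j+\frac{d_j}2,t_0+2)$. By \eqref{s1}, \eqref{s2} and $\io v(t_j)\le1$,
\[
v_1+|\nabla v_1|\le C\big(d_j^{-\frac{N+1}2}+M\big)\le CM\qquad\text{in }Q_j' .
\]
Lemma \ref{trunc} applies to $v_2$ because $G\in L^2(Q_j)$. It gives
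\[
\iint_{Q_j}v_2\le2m,\qquad\iint_{Q_j\cap\{v_2\le2\}}|\nabla v_2|^2\le2m .
\]
Since $\{z\le2\}\subset\{v_2\le2\}$, we conclude that
\begin{equation}\label{two}
\iint_{Q_j'\cap A_j}z\le CM|A_j|+3m,\qquad\iint_{Q_j'\cap A_j\cap\{z\le2\}}|\nabla v|^2\le CM^2|A_j|+4m .
\end{equation}
Now apply \eqref{lev} with $(k,d)=(k_{j+1},d_{j+1})$ and $t\in(t_{j+1},t_0+2)$, and average over $s\in(t_j+\frac{d_j}2,t_{j+1})$. Using $\Phi_{j+1}(z)\le z\mathbf 1_{\{z\geq k_{j+1}\}}$ and $u\le z$, we find
\[
E_{j+1}\le\frac C{d_j}\iint_{Q_j'\cap A_j}z+\frac C{d_{j+1}}\iint_{Q_j'\cap A_j\cap\{z\le2\}}|\nabla v|^2 .
\]
As $d_{j+1}\le d_j$, \eqref{rec} follows from \eqref{two}, \eqref{tail} and the bound for $|A_j|$.
\end{proof}

The Osgood condition allows us to choose the steps $d_j$ so that this recursion closes.

\begin{proposition}\label{eps}
There is $\eta=\eta(\Omega,\chi,h)\in(0,1]$ such that \eqref{small} implies
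\[
u+v\le2\qquad\text{a.e. in }\Omega\times(t_0+1,t_0+2).
\]
\end{proposition}

\begin{proof}
Let $q=2^{-4N^2}$ and $L=2C_\star/q$. For $M_0\geq8^N$ to be fixed, put
\[
M_j=2^{Nj}M_0\quad(j\geq-2),\qquad d_j=2^{-j-2}+\frac L{h(M_{j-1})}\quad(j\geq0).
\]
Since $h$ is nondecreasing, $(d_j)$ is nonincreasing and
\[
\sum_{j\geq0}d_j\le\frac12+\frac{L}{N\ln2}\int_{M_{-2}}^\infty\frac{ds}{sh(s)} .
\]
By \eqref{osgood} we can fix $M_0$ so large that $\sum_jd_j\le1$ and $C_\star M_0^{-2}\le q/2$. We set $\eta=M_0^{-4N}/(4C_\star)$ and claim that
\begin{equation}\label{ind}
E_j\le M_j^{-4N}\qquad\text{for all }j\geq0 .
\end{equation}
For $j=0$ this follows from \eqref{E0} and $d_0\geq\frac14$. Suppose that it holds for some $j$. We have
\[
M_j\geq2^{N(j+3)}\geq d_{j+1}^{-N}\geq d_j^{-N},
\]
so we may take $M=M_j$ in \eqref{rec}. Moreover $d_{j+1}^{-1}\le M_j$, $d_j^{-1-2/N}\le M_j^3$ and $d_{j+1}h(M_j)\geq L$. Hence
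\[
E_{j+1}\le\Big(C_\star M_j^6E_j^{\frac2N}+\frac{C_\star}L\Big)E_j\le\Big(C_\star M_j^{-2}+\frac q2\Big)E_j\le qM_j^{-4N}=M_{j+1}^{-4N}.
\]
This proves \eqref{ind}. In particular $E_j/d_j\le M_j^{1-4N}\to0$, and thus $|A_j|\to0$ by \eqref{E0}. Every $A_j$ contains the set of points of $\Omega\times(t_0+1,t_0+2)$ at which $z>2$, so this set is null.
\end{proof}

\begin{corollary}\label{bounded}
With $\eta$ from Proposition \ref{eps}, let
\[
a=\frac{\eta}{8|\Omega|},\qquad\lambda_0=\frac12\min\{1,h(a)\},\qquad T_1=1+\frac1{\lambda_0}\ln\Big(2+\frac{6m_0}\eta\Big).
\]
If $\lambda\le\lambda_0$, then $u+v\le2$ a.e.\ in $\Omega\times(T_1,\infty)$.
\end{corollary}

\begin{proof}
By Lemma \ref{mass}, \eqref{small} holds for every $t_0\geq T_1-1$.
\end{proof}

For $h(s)=\mu s$ with $\mu\le1$, one can take $M_0=C(\Omega,\chi)/\mu$ above. This gives $\lambda_0\geq c(\Omega,\chi)\mu^{4N+1}$.

The passage from boundedness to smoothness only uses linear theory.

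\begin{lemma}\label{smooth}
Let $0\le u,v\le2$ in $\Omega\times(T,\infty)$ and $\nabla v\in L^2_{\rm loc}(\Ob\times(T,\infty))$. Suppose that for each Neumann eigenfunction $\phi$,
\begin{equation}\label{vw}
\ddt\io u\phi=\io\big(u\Delta\phi+\chi u\nabla v\cdot\nabla\phi+f(u)\phi\big),\qquad\ddt\io v\phi=\io\big(v\Delta\phi+(u-v)\phi\big)
\end{equation}
in $\mathcal D'((T,\infty))$. Then $(u,v)$ is a classical solution in $\Ob\times[T+1,\infty)$, and \eqref{reg} holds for $t\geq T+1$. The constants depend only on $\Omega$, $\chi$ and a bound for the Lipschitz constant of $f$ on $[0,2]$.
\end{lemma}

\begin{proof}
By \eqref{vw}, $v$ satisfies Duhamel's formula, and \eqref{s2} bounds $|\nabla v|$ for $t\geq T+\frac15$. From then on, $\chi u\nabla v$ and $f(u)$ are bounded. Comparing Fourier coefficients shows that $u$ is an energy solution of the heat equation with these given terms and the no-flux condition. Parabolic H\"older estimates (\cite{LSU,PoV}) bound $u$ in $C^{\beta,\beta/2}(\Ob\times[t,t+1])$ for some $\beta\in(0,1)$ and all $t\geq T+\frac25$. Schauder theory (\cite[Theorem IV.5.3]{LSU}, applied after a cutoff in time) then bounds $v$ in $C^{2+\beta,1+\beta/2}(\Ob\times[t,t+1])$ for $t\geq T+\frac35$. Now $u$ is an energy solution of the linear problem
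\[
u_t=\Delta u-\chi\nabla v\cdot\nabla u+g,\qquad\partial_\nu u=0,
\]
in which $\nabla v$ and $g=f(u)-\chi u\Delta v$ are bounded in $C^{\beta,\beta/2}$. Energy solutions of this problem are unique, so a second use of Schauder theory completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{T1} and \ref{T2}.}
Take $\lambda_0$ and $T_1$ from Corollary \ref{bounded}. Choose $C_0=C_0(\Omega,\chi,h)$ such that $C_0\ln(2+m_0)\geq T_1+2$ for all $m_0\geq0$. A weak solution satisfies \eqref{vreg} and \eqref{vw}, so Theorem \ref{T1} follows from Corollary \ref{bounded} and Lemma \ref{smooth}.

In the setting of Theorem \ref{T2}, Corollary \ref{bounded} gives $u_\ep+v_\ep\le2$ for $t\geq T_1$. By \eqref{s2}, $\nabla v_\ep$ is then uniformly bounded for $t\geq T_1+1$. Along the given sequence we thus have, in $\Omega\times(T_1+1,\infty)$,
\[
S_\ep(u_\ep)\to u,\quad G_\ep(u_\ep)\to u,\quad F_\ep(u_\ep)\to f(u)\quad\text{boundedly a.e.},\qquad\nabla v_\ep\overset{*}{\rightharpoonup}\nabla v\quad\text{in }L^\infty .
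\]
Hence the limit satisfies \eqref{vw}, and Lemma \ref{smooth} applies with $T=T_1+1$. \qed

\section{Singular steady states}

This section is devoted to Theorem \ref{T3}, so $N\geq5$. Replacing $(u,v,\mu)$ by $(\chi u,\chi v,\mu/\chi)$, we may assume that $\chi=1$. We look for a steady state of the form
\begin{equation}\label{ansatz}
u(x)=\frac1\delta\,U\Big(\frac{|x|}{\sqrt\delta}\Big),\qquad v(x)=\frac1\delta+V\Big(\frac{|x|}{\sqrt\delta}\Big),\qquad\lambda=\frac\ell\delta ,
\end{equation}
with parameters $\delta,\ell>0$. Away from the origin, the stationary equations become
\begin{equation}\label{ode}
\big(r^{N-1}(U'-UV')\big)'=r^{N-1}(\mu U^2-\ell U),\qquad\big(r^{N-1}V'\big)'=r^{N-1}(1+\delta V-U).
\end{equation}
This system also makes sense when some of $\mu,\ell,\delta$ vanish. We first solve it near $r=0$.

\begin{lemma}\label{local}
There are $\mu_1,r_0>0$ such that for each $(\mu,\ell,\delta)\in[0,\mu_1]\times[0,1]^2$, the system \eqref{ode} has a solution on $(0,r_0]$ with $V(r_0)=0$ for which
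\[
\xi:=\big(r^2U-2(N-2),\ -rV'-2,\ r^3(U'-UV')\big)
\]
satisfies $|\xi|\le1$. The function $\xi$ depends continuously on $(\mu,\ell,\delta)$ in the supremum norm.
\end{lemma}

\begin{proof}
Put $s=\ln r$, $s_0=\ln r_0$ and $X=2(N-2)+\xi_1$. Then $V=\int_s^{s_0}(2+\xi_2)$, and \eqref{ode} is equivalent to $\frac{d\xi}{ds}=A\xi+\mathcal N[\xi]$, where
\[
A=\begin{pmatrix}0&-2(N-2)&1\\1&-(N-2)&0\\0&0&-(N-4)\end{pmatrix},\qquad
\mathcal N[\xi]=\begin{pmatrix}-\xi_1\xi_2\\-e^{2s}(1+\delta V)\\\mu X^2-\ell e^{2s}X\end{pmatrix}.
\]
The characteristic polynomial of $A$ is $(\zeta^2+(N-2)\zeta+2(N-2))(\zeta+N-4)$. Its roots have negative real parts because $N\geq5$. Consider the map
\[
(\mathcal T\xi)(s)=\int_{-\infty}^se^{(s-\sigma)A}\mathcal N[\xi](\sigma)\,d\sigma
\]
on the closed ball of radius $\varrho\le1$ in $C_b((-\infty,s_0];\mathbb R^3)$. Since $e^{2s}(s_0-s)\le r_0^2$ for $s\le s_0$, there is $C=C(N)$ such that
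\[
\|\mathcal T0\|\le C(\mu+r_0^2),\qquad\|\mathcal T\xi-\mathcal T\tilde\xi\|\le C(\varrho+\mu+r_0^2)\|\xi-\tilde\xi\| .
\]
Choose first $\varrho$, and then $\mu_1$ and $r_0$, small. Then $\mathcal T$ is a contraction of this ball, uniformly in the parameters. It depends continuously on them, and hence so does its fixed point.
\end{proof}

On $(0,r_0]$ we have $U>0$, $V\geq0$ and $V'<0$. We continue the solution to $r>r_0$, where \eqref{ode} is a regular system. In the absence of the source, it oscillates.

\begin{lemma}\label{osc}
Let $\mu=\ell=0$. There are $b>1$ and $\delta_1\in(0,1/b)$ such that for all $\delta\in[0,\delta_1]$ the solution exists on $(0,\infty)$, with $U>0$ and $V>-b$. The zeros of $V'$ are simple and form a sequence $r_1(\delta)<r_2(\delta)<\dots$ tending to infinity. Each $r_i$ is continuous on $[0,\delta_1]$.
\end{lemma}

\begin{proof}
The flux $r^{N-1}(U'-UV')$ is constant, and it equals $r^{N-4}\xi_3$ near $0$. So it vanishes, and $U=c_\delta e^V$, where $c_\delta=U(r_0)>0$ is continuous in $\delta$. Thus
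\[
V''+\frac{N-1}rV'+W_\delta'(V)=0,\qquad W_\delta(y):=c_\delta e^y-y-\frac\delta2y^2,
\]
and $H_\delta:=\frac12(V')^2+W_\delta(V)$ is nonincreasing in $r$. Choose $b>1$ with $W_0(\pm b)>H_0(r_0)$. By continuity, there are $\delta_1\in(0,1/b)$ and $c>0$ such that for $\delta\in[0,\delta_1]$,
\[
W_\delta(\pm b)>H_\delta(r_0)\geq W_\delta(0),\qquad W_\delta''\geq c\quad\text{on }[-b,b].
\]
Consequently $|V|<b$ for $r\geq r_0$, and the solution is global. Moreover, $W_\delta$ has exactly one critical point $y_\delta$ in $(-b,b)$.

For $r\geq r_0$ we can write $W_\delta'(V)=p(r)(V-y_\delta)$ with $p\geq c$. The function $Z=r^{(N-1)/2}(V-y_\delta)$ solves
\[
Z''+\Big(p(r)-\frac{(N-1)(N-3)}{4r^2}\Big)Z=0 .
\]
By Sturm's comparison theorem $Z$ has arbitrarily large zeros, and by Rolle's theorem so has $V'$. If $V'$ and $V''$ vanished at the same point, then $V\equiv y_\delta$ by uniqueness, contradicting $V'(r_0)<0$. So the zeros of $V'$ are simple and have no finite accumulation point. Their continuity follows because $V$ depends continuously on $\delta$ in $C^2$ on compact subintervals of $[r_0,\infty)$.
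\end{proof}

It remains to adjust $\ell$ and $\delta$ so that both boundary conditions hold on $\partial B_R(0)$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
By Lemma \ref{osc}, we can fix first $i$ and then $\delta_0\in(0,\delta_1)$ such that
\[
\sqrt{\delta_1}\,r_i(\delta_1)>R>\sqrt{\delta_0}\,r_i(\delta_0).
\]
Solutions depend continuously on the parameters, the zeros $r_1,\dots,r_i$ are simple, and $[\delta_0,\delta_1]$ is compact. Hence there is $\ep_0\in(0,\min\{\mu_1,1\})$ with the following properties. For $(\mu,\ell,\delta)\in D:=[0,\ep_0]^2\times[\delta_0,\delta_1]$, the function $V'$ has an $i$-th zero $\hat r(\mu,\ell,\delta)$, which is continuous on $D$. We have $U>0$ and $V>-b$ on $(0,\hat r]$, and
\begin{equation}\label{signs}
\sqrt{\delta_1}\,\hat r(\mu,\ell,\delta_1)>R>\sqrt{\delta_0}\,\hat r(\mu,\ell,\delta_0).
\end{equation}
Since $U\le Cr^{-2}$ near $0$ and $N\geq5$, the quotient
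\[
\Lambda(\mu,\ell,\delta):=\frac{\int_0^{\hat r}U^2r^{N-1}dr}{\int_0^{\hat r}Ur^{N-1}dr}
\]
is positive and continuous on $D$. Let $\Lambda_*$ be its maximum, and put $\mu_*=\ep_0/(1+\Lambda_*)$.

Fix $\mu\in(0,\mu_*]$. On the rectangle $[0,\mu\Lambda_*]\times[\delta_0,\delta_1]$, consider the continuous map
\[
(\ell,\delta)\mapsto\big(\ell-\mu\Lambda(\mu,\ell,\delta),\ \sqrt\delta\,\hat r(\mu,\ell,\delta)-R\big).
\]
Its first component is negative for $\ell=0$ and nonnegative for $\ell=\mu\Lambda_*$. By \eqref{signs}, its second component is negative for $\delta=\delta_0$ and positive for $\delta=\delta_1$. The Poincar\'e--Miranda theorem provides a zero $(\ell,\delta)$, and necessarily $\ell>0$.

For these parameters we integrate the first equation in \eqref{ode}. The flux $r^{N-4}\xi_3$ tends to $0$ at the origin and $V'(\hat r)=0$, so
\[
\hat r^{N-1}U'(\hat r)=\int_0^{\hat r}(\mu U^2-\ell U)r^{N-1}dr=0 .
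\]
Thus \eqref{ansatz} defines a classical stationary solution in $\Ob\setminus\{0\}$ which satisfies both Neumann conditions. It has $0<\lambda\le K\mu$ with $K=\Lambda_*/\delta_0$. Both components are positive, since $1/\delta>b$. By Lemma \ref{local}, $u$ is comparable to $|x|^{-2}$, and
\[
v+|\nabla v|\le C|x|^{-1},\qquad|\nabla u|+u|\nabla v|\le C|x|^{-3}.
\]
So $(u,v)\in L^2(\Omega)\times W^{1,2}(\Omega)$, and the integrability conditions of Definition \ref{weak} hold. When the equations are tested on $\Omega\setminus B_r(0)$, the boundary terms on $\partial B_r(0)$ are $O(r^{N-4})$. Letting $r\searrow0$ shows that $(u,v)$ is a weak solution. \qed

\section{Asymptotic profiles}

Let $(u,v)$ be a global weak solution as in Theorem \ref{T1}, with $u_0\not\equiv0$. We first exclude extinction in finite time.

\begin{lemma}\label{pos}
We have $\bar u(t)>0$ for all $t>0$.
\end{lemma}

\begin{proof}
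For $\delta>0$, testing \eqref{utau} with $(u_\tau+\delta)^{-1}$ and using Young's inequality gives
\[
\ddt\io\ln\Big(1+\frac{u_\tau}\delta\Big)\geq-\frac{\chi^2}4\io|\nabla v|^2+\io\frac{F_\tau}{u_\tau+\delta}.
\]
Letting $\tau\searrow0$, we obtain for almost all $0<s<t$ that
\[
\io\ln\Big(1+\frac{u(t)}\delta\Big)\geq\io\ln\Big(1+\frac{u(s)}\delta\Big)-\int_s^t\!\!\io\Big(\frac{\chi^2}4|\nabla v|^2+|\lambda|+\mu u\Big).
\]
For small $s$ we have $\bar u(s)>0$, so the right side tends to infinity as $\delta\searrow0$. Hence $\bar u(t)>0$ for a.e.\ $t$. Since $e^{-\lambda t}\bar u(t)$ is nonincreasing, this holds for all $t$.
\end{proof}

We may therefore consider the relative deviation $\omega:=u/\bar u-1$.

\begin{lemma}\label{dev}
For each $\kappa\in(0,\rho_1)$ there is $\lambda_\kappa\in(0,\min\{\lambda_0,\kappa\}]$, independent of the solution, such that $\lambda\le\lambda_\kappa$ implies $\|\omega(\cdot,t)\|_\infty\le Ce^{-\kappa t}$ for all $t\geq T_0$.
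\end{lemma}

\begin{proof}
Let $\delta>0$. If $\lambda\le0$, Lemma \ref{mass} applies with every $a>0$, so $\io z\to0$. If $0<\lambda\le\lambda_0$, it gives $\limsup_{t\to\infty}\io z\le8\lambda|\Omega|/\mu$, and by Lemma \ref{smooth} the constant in \eqref{reg} is uniform for these $\lambda$. We interpolate between $L^1(\Omega)$ and $C^2(\Ob)$. If $\lambda$ lies below a positive number depending only on $\delta,\Omega,\chi,\mu$, we thereby find $T\geq T_0$ with
\[
\|u(\cdot,t)\|_\infty+\|\nabla v(\cdot,t)\|_\infty\le\delta\qquad\text{for all }t\geq T .
\]
For $t\geq T_0$, a direct computation gives
\begin{equation}\label{mean}
\bar u'=\lambda\bar u-\mu\bar u^2\big(1+\overline{\omega^2}\big)
\end{equation}
and
\[
\omega_t=\Delta\omega-\chi\nabla\cdot\big((1+\omega)\nabla v\big)-\mu u\big(\omega-\overline{\omega^2}\big),\qquad(v-\bar v)_t=(\Delta-1)(v-\bar v)+\bar u\omega .
\]
Both $\omega$ and $u(\omega-\overline{\omega^2})$ have mean zero. Also $\overline{\omega^2}=\overline{(1+\omega)\omega}\le\|\omega\|_\infty$, because $1+\omega$ is nonnegative with mean one. Let $X(t)$ and $Y(t)$ be the suprema over $s\in[T,t]$ of $e^{\kappa s}\|\omega(s)\|_\infty$ and $e^{\kappa s}\|\nabla v(s)\|_\infty$, respectively. The function $(1+\sigma^{-1/2})e^{-(\rho_1-\kappa)\sigma}$ is integrable on $(0,\infty)$, so Duhamel's formula and Lemma \ref{semi} yield
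\[
X\le C+C_1(Y+\delta X),\qquad Y\le C+C_1\delta X .
\]
Here $C$ is independent of $t$, and $C_1$ depends only on $\Omega,\chi,\mu,\kappa$. If $\delta$ is chosen with $C_1(C_1+1)\delta\le\frac12$, then $X$ is bounded.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T4}.}
By \eqref{mean}, we have $(1/\bar u)'=-\lambda/\bar u+\mu+\mu\overline{\omega^2}$. Define $U>0$ on $[T_0,\infty)$ by
\[
\frac1{U(t)}=\frac1{\bar u(t)}+\mu\int_t^\infty e^{\lambda(s-t)}\overline{\omega^2}(s)\,ds .
\]
By Lemma \ref{dev} and $\lambda\le\kappa$, the integral is $O(e^{-2\kappa t})$. Differentiation gives $(1/U)'=-\lambda/U+\mu$, that is, $U'=\lambda U-\mu U^2$. As $\bar u$ is bounded, $\bar u/U=1+O(e^{-2\kappa t})$. Since $\bar v'+\bar v=\bar u$ and $u/U=(1+\omega)\bar u/U$, it only remains to estimate $v/\bar v-1$.

Because $e^{-\lambda t}\bar u$ is nonincreasing and $\lambda\le1$, we have
\[
\bar v(t)\geq\int_{t-1}^te^{s-t}\bar u(s)\,ds\geq e^{-2}\bar u(t)\qquad\text{for }t\geq T_0 .
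\]
Moreover, $e^t\bar v(t)$ is positive and nondecreasing. Hence \eqref{s2} and Lemma \ref{dev} give, for $t\geq T_0+1$,
\[
e^t\|\nabla v(t)\|_\infty\le Ce^{-\rho_1t}+C\int_{T_0}^t\big(1+(t-s)^{-\frac12}\big)e^{-\rho_1(t-s)}e^{-\kappa s}e^s\bar v(s)\,ds\le Ce^{-\kappa t}e^t\bar v(t).
\]
Since $\|v-\bar v\|_\infty\le C\|\nabla v\|_\infty$, the claim follows after enlarging $C$ to cover $[T_0,T_0+1]$. \qed

\end{document}
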